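\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\nfix}{\operatorname{nfix}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\An}{\mathfrak{A}_n}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\tg}{\widetilde{g}}
\def\lcro{\mathopen{[\![}}
\def\rcro{\mathclose{]\!]}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
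\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{ex}{Example}

\title{Linear preservers of Schur matrix functionals\\ with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be a field. A map $f:\Sn\to\F$ defines the Schur functional
$\tf(M)=\sum_\sigma f(\sigma)\prod_j m_{\sigma(j),j}$ on $\Mat_n(\F)$.
De Seguins Pazzis described the linear maps $U$ for which $\tg\circ U$ and $\tf$ have the same zeros, provided that $f$ and $g$ vanish nowhere. We remove this hypothesis, over every field. If $\tf$ involves at least as many entries as $\tg$ (for instance if $f=g$ or if $U$ is bijective), then, on the entries that are involved, $U$ is the composite of a monomial map and of explicit row and column operations. Over $\F_2$ one more kind of operation is needed. For $n\ge5$ we deduce the linear preservers of $\tf$ for every central map $f$, and in particular those of every immanant.
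\end{abstract}

\section{Introduction}

\subsection{Notation}

Let $\F$ be any field. We mostly keep the notation of \cite{dSP}. The rows and columns of $M\in\Mat_n(\F)$ are $R_i(M)$ and $C_j(M)$, the entrywise product is $A\star B$, and the entrywise inverse is $A^{[-1]}$. We write $\tau_{i,j}$ for a transposition, $\An$ for the alternating group, $\nfix(\sigma)$ for the number of fixed points of $\sigma\in\Sn$, and $P_\sigma=(\delta_{i,\sigma(j)})$ for its permutation matrix.

A \textbf{spot} is a pair $b=(i,j)\in\lcro1,n\rcro^2$, and $E_b$ is the corresponding matrix unit. A \textbf{line} is a row or a column of spots, and two spots are \textbf{collinear} if some line contains both. We identify a permutation $\sigma$ with the set of spots $(\sigma(j),j)$, and we put $M^\sigma:=\prod_{b\in\sigma}m_b$. The Schur functional of $f:\Sn\to\F$ is
$$\tf(M):=\sum_{\sigma\in\Sn}f(\sigma)\,M^\sigma .$$
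The functional $M\mapsto\tf(M^T)$ belongs to $f^T:\sigma\mapsto f(\sigma^{-1})$.

The maps $f$ and $g$ below are never identically zero. We set
$$S_f:=\{\sigma\in\Sn: f(\sigma)\ne0\}\qquad\text{and}\qquad \Gamma_f:=\bigcup_{\sigma\in S_f}\sigma ,$$
so that $\Gamma_f$ is the set of spots on which $\tf$ depends. Let $\calM_f$ be the space of matrices that vanish outside $\Gamma_f$, and let $\pr_f:\Mat_n(\F)\to\calM_f$ be the coordinate projection. Thus $\tf=\tf\circ\pr_f$.

\subsection{The problem}

An endomorphism $U$ of the vector space $\Mat_n(\F)$ is an \textbf{$(f,g)$-transformation} if $\tg\circ U=\tf$. We also study the weaker condition
$$(\calC)\qquad \forall M\in\Mat_n(\F),\quad \tg(U(M))=0\iff\tf(M)=0 .$$

The preservers of the determinant are the maps $M\mapsto PMQ$ and $M\mapsto PM^TQ$ with $\det(PQ)=1$ (Frobenius \cite{Frobenius}, Dieudonn\'e \cite{Dieudonne}). Those of the permanent were found by Marcus and May \cite{MM} and Botta \cite{Botta3}. To state the most general earlier result, call $g$ \textbf{PH-equivalent} to $f$ if $\tg(M)=\tf(K\star(P_\sigma MP_\tau))$ identically, for some $K\in\Mat_n(\F^*)$ and $\sigma,\tau\in\Sn$.

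\begin{theo}[de Seguins Pazzis {\cite[Theorem 3.1]{dSP}}]\label{old}
Let $n\ge2$, assume that $f$ and $g$ vanish nowhere, and let $U$ satisfy $(\calC)$. Then $U$ is bijective, it is an $(\alpha f,g)$-transformation for some $\alpha\in\F^*$, and $g$ is PH-equivalent to $f$ or to $f^T$.
\end{theo}

The same article gives a normal form for $U$, and it finds all the preservers when $f$ is central and vanishes nowhere. Its method is to classify the largest linear spaces of zeros of $\tf$, and this depends on $f$ having no zero.

Maps with zeros have been treated one family at a time.
\begin{itemize}
\item Botta \cite{Botta1} considered maps supported on certain cyclic or doubly transitive subgroups.
\item For complex immanants, Duffner \cite{Duffner} reduced the problem to a system of equations, which Coelho \cite{Coelho} simplified. Ye \cite{Ye} obtained the whole group for $n\ge5$ when the partition is not self-conjugate.
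\item Yamamoto \cite{Yamamoto} treated, for $n\ge5$ and in characteristic $0$, the maps that are constant on $\An$ and on its complement.
\item Dewan \cite{Dewan} treated the Hamiltonian cycle polynomial over fields with more than $\binom{n^2-n}{2}$ elements.
\end{itemize}
Our purpose is to treat all coefficient maps over all fields.

\subsection{The elementary transformations}

A \textbf{reduced $(f,g)$-transformation} is a linear bijection $U:\calM_f\to\calM_g$ with $\tg\circ U=\tf$. There are three basic sources of such maps.

A linear map $\Pi:\calM_f\to\calM_g$ is \textbf{monomial} if $\Pi(E_b)=\lambda_bE_{\pi(b)}$ for a bijection $\pi:\Gamma_f\to\Gamma_g$ and scalars $\lambda_b\in\F^*$. A polynomial of degree at most $1$ in each variable is determined by its values. Hence $\Pi$ is a reduced $(f,g)$-transformation if and only if $\pi$ carries $S_f$ onto $S_g$ and
$$\forall\sigma\in S_f,\quad g(\pi(\sigma))\prod_{b\in\sigma}\lambda_b=f(\sigma).$$

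\begin{Def}
Let $j\ne l$. A vector $Z=(z_i)\in\F^n$ is \textbf{$(j,l)$-admissible} if $z_i=0$ unless both $(i,j)$ and $(i,l)$ are in $\Gamma_f$, and
\begin{equation}\label{adm}
\forall\sigma\in\Sn,\quad z_{\sigma(j)}f(\sigma)+z_{\sigma(l)}f(\sigma\tau_{j,l})=0 .
\end{equation}
The automorphism of $\calM_f$ that adds $Z\star C_l(M)$ to $C_j(M)$ is then a \textbf{column operation} of $f$. The \textbf{row operations} of $f$ are the maps $M\mapsto W(M^T)^T$, where $W$ is a column operation of $f^T$.
\end{Def}

The left-hand sides in \eqref{adm} are the coefficients of the polynomial obtained from $\tf$ by substituting $Z\star C_l$ for $C_j$. Since $\tf$ is linear in each column and each row, these operations preserve $\tf$. They extend those of \cite[Section 2]{dSP} in that $Z$ may have zero entries.

\begin{Def}
Given distinct spots $b,d\in\Gamma_f$, we say that $b$ \textbf{forces} $d$ if every $\sigma\in S_f$ that contains $b$ contains $d$. If $\F=\F_2$ and $b$ forces two distinct spots $d$ and $d'$, the automorphism of $\calM_f$ that adds $m_d+m_{d'}$ to $m_b$ is a \textbf{shear} of $f$.
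\end{Def}

A shear preserves $\tf$, because over $\F_2$ the cofactor of $m_b$ in $\tf(M)$ vanishes unless $m_d=m_{d'}=1$.

\subsection{Main results, and structure of the article}

\begin{theo}\label{main}
Let $f,g:\Sn\to\F$ be nonzero maps and let $U$ be an endomorphism of $\Mat_n(\F)$. Assume that $|\Gamma_f|\ge|\Gamma_g|$ or that $U$ is bijective. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $U$ satisfies $(\calC)$.
\item $U$ is an $(\alpha f,g)$-transformation for some $\alpha\in\F^*$.
\item One has $\pr_g\circ\, U=\Pi\circ W\circ\pr_f$, where $\Pi$ is a monomial $(\alpha f,g)$-transformation for some $\alpha\in\F^*$, and $W$ is a composite of row operations, column operations and (if $\F=\F_2$) shears of $f$.
\end{enumerate}
Moreover, every row operation commutes with every column operation.
\end{theo}

The assumption is automatic if $f=g$ or if $\tf$ involves all the entries. Section \ref{examples} shows that it cannot be dropped, that shears are needed, and that PH-equivalence fails in general. The next statement replaces PH-equivalence. It is immediate, since $\alpha$ can be absorbed by rescaling a column.

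\begin{cor}
Some bijective $U$ satisfies $(\calC)$ if and only if there is a monomial $(f,g)$-transformation.
\end{cor}

The conclusions of Theorem \ref{old} do survive under a much weaker hypothesis, which bears on $f$ alone.

\begin{cor}\label{twotrans}
Let $n\ge3$, and assume that any two non-collinear spots lie in a common element of $S_f$. Let $g$ be arbitrary and let $U$ satisfy $(\calC)$. Then all the conclusions of Theorem \ref{old} hold, and $U$ has one of the forms
$$M\mapsto K\star\bigl(P(L\star M)Q\bigr),\qquad M\mapsto K\star\bigl(P(L\star M)^TQ\bigr),$$
with $P,Q\in\GL_n(\F)$ and $K,L\in\Mat_n(\F^*)$, where $L$ depends only on $f$.
\end{cor}

For central maps we also determine the monomial part. A \textbf{preserver} of $f$ is a reduced $(f,f)$-transformation. A \textbf{multiplier} of $f$ is a matrix $K\in\Mat_n(\F^*)$ with $K^\sigma=1$ for all $\sigma\in S_f$. We say that a central map $f$ is:
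\begin{itemize}
\item of \textbf{parity type} if $f(\sigma)=\beta^{\nfix(\sigma)}h(\sigma)$, where $\beta\in\F^*$ and $h$ takes a value $\alpha$ on $\An$ and a value $\alpha'$ elsewhere (one of $\alpha,\alpha'$ may be zero);
\item \textbf{split} if $\id\in S_f$ and no other element of $S_f$ has a fixed point;
\item \textbf{involutive} if $\sigma^2=\id$ for all $\sigma\in S_f$;
\item \textbf{exceptional} if it is not involutive and the elements of $S_f$ of order greater than $2$ all have cycle type $(3,2)$ with $n=5$, or $(3,3)$ with $n=6$.
\end{itemize}
In the first case $\tf(M)=\widetilde h(B\star M)$, where $B$ has $\beta$ on the diagonal and $1$ elsewhere, so it is enough to treat $\beta=1$. If moreover $\alpha'=-\alpha$, then $\tf=\alpha\det$.

\begin{theo}\label{central}
Let $n\ge5$, let $\F$ be any field, and let $f:\Sn\to\F$ be nonzero and central.
\begin{enumerate}[(a)]
\item Let $f$ be of parity type, with $\beta=1$ and $\alpha'\ne-\alpha$. Its preservers are the maps $M\mapsto K\star(P_\sigma MP_\tau)$ and $M\mapsto K\star(P_\sigma M^TP_\tau)$, where $k_{i,j}=x_iy_j$ with $\prod_ix_iy_i=1$, and where $\sigma\tau$ is even unless $\alpha=\alpha'$.
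\item Let $f$ be neither of parity type, nor split, nor involutive. Its preservers are the maps $M\mapsto K\star(P_\sigma MP_\sigma^{-1})$ and $M\mapsto K\star(P_\sigma M^TP_\sigma^{-1})$, where $K$ is a multiplier. Unless $f$ is exceptional, the multipliers are given on $\Gamma_f$ by
$$k_{i,j}=x_iy_j\,t^{\delta_{i,j}},\qquad\text{where }\ t^{\nfix(\rho)}\prod_ix_iy_i=1\ \text{ for all }\rho\in S_f.$$
\item Let $f$ be involutive and not split. Its monomial preservers are the composites of the maps $M\mapsto P_\sigma MP_\sigma^{-1}$, of the exchanges $m_{i,j}\leftrightarrow m_{j,i}$, and of the maps $M\mapsto K\star M$ with $K$ a multiplier. The multipliers are given on $\Gamma_f$ by $k_{i,j}k_{j,i}=s\,x_ix_j$ for $i\ne j$ and $k_{i,i}=t\,x_i$, where $s^{(n-\nfix(\rho))/2}\,t^{\nfix(\rho)}\prod_ix_i=1$ for all $\rho\in S_f$.
\item Let $f$ be split, and let $f_0$ agree with $f$ except that $f_0(\id)=0$. The monomial preservers of $f$ are the maps that permute the diagonal entries, multiply them by scalars with product $1$, and (if $f_0\ne0$) act on the other entries by a monomial preserver of $f_0$. Case (b) or (c) applies to $f_0$.
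\end{enumerate}
In cases (c) and (d), every preserver is monomial if $|\F|>2$, and is a composite of monomial preservers and shears if $\F=\F_2$.
\end{theo}

Case (a) extends \cite{Yamamoto} to all fields, and case (b) does the same for the symmetry group in \cite{Dewan} when $n\ge 5$. The following consequence covers the self-conjugate partitions, for which \cite{Ye} does not give the whole group.

\begin{cor}\label{imm}
Let $n\ge5$, let $\F$ have characteristic $0$, and let $\chi$ be an irreducible character of $\Sn$ of degree greater than $1$. The linear preservers of $\widetilde\chi$ are the maps $M\mapsto DP_\sigma MP_\sigma^{-1}D'$ and $M\mapsto DP_\sigma M^TP_\sigma^{-1}D'$, with $D,D'$ diagonal and $\det(DD')=1$.
\end{cor}

We do not claim that the factorization in Theorem \ref{main} is unique. For $n\le4$ that theorem still applies, but we do not list the monomial preservers of the central maps.

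The proof of Theorem \ref{main} uses the Lie algebra of derivations attached to a polynomial, a tool also used in \cite{Kayal,Dewan}. Over $\F_q$ we attach it to $\tf^{\,q-1}$ modulo the $q$-th powers of the variables, a device familiar from the Chevalley--Warning theorem and from Fedder's criterion \cite{Fedder}. The main step is a Gaussian elimination that is controlled by a dimension count.

Section \ref{prelim} contains preliminary reductions, and Section \ref{proofsection} proves Theorem \ref{main}. Section \ref{consequences} gives Corollary \ref{twotrans} and the examples. Sections \ref{centralsection} and \ref{immsection} deal with central maps and immanants.

\section{Preliminary reductions}\label{prelim}

Put $\Omega_f:=\{M\in\calM_f:\tf(M)\ne0\}$. A \textbf{cone isomorphism} is a linear bijection $U:\calM_f\to\calM_g$ with $U(\Omega_f)=\Omega_g$. We write $x_b$ for the coordinate at $b$, and we view $\tf$ as an element of the polynomial ring $\F[x_b:b\in\Gamma_f]$.

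\subsection{The reduction to cone isomorphisms}

The first lemma adapts the argument of \cite[Section 5.2]{dSP}.

\begin{lemma}\label{period}
If translation by $A\in\Mat_n(\F)$ maps zeros of $\tf$ to zeros of $\tf$, then $\pr_f(A)=0$.
\end{lemma}

\begin{proof}
Let $(i,j)\in\sigma\in S_f$. Let $B$ be obtained from $P_\sigma-A$ by replacing the $j$-th column with $0$. Then $\tf(B)=0$, so $0=\tf(A+B)=f(\sigma)a_{i,j}$.
\end{proof}

Let $U$ satisfy $(\calC)$. Lemma \ref{period} gives $\ker(\pr_g\circ\,U)\subset\ker\pr_f$, and hence $|\Gamma_g|\ge|\Gamma_f|$. If $U$ is bijective, the reverse inequality follows by considering $U^{-1}$. So, under the assumption of Theorem \ref{main}, we have $|\Gamma_f|=|\Gamma_g|$ and the two kernels are equal. Therefore $\pr_g\circ\,U=U_0\circ\pr_f$ for a cone isomorphism $U_0$.

\subsection{Polynomials with the same zeros}

If $\F$ is infinite, set $\Phi_f:=\tf$ and $I_f:=\{0\}$. If $|\F|=q$, set $\Phi_f:=\tf^{\,q-1}$, and let $I_f$ be the ideal generated by the $x_b^q$. This ideal contains the $q$-th power of every linear form, so it does not depend on the choice of linear coordinates.

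\begin{lemma}\label{zeros}
Let $H$ be a homogeneous polynomial of degree $n$ that has the same zeros as $\tf$ in $\calM_f$.
\begin{enumerate}[(a)]
\item If $|\F|=q$, then $H^{q-1}\in\Phi_f+I_f$.
\item If $\F$ is infinite, or if $H$ has degree at most $1$ in each variable, then $H\in\F^*\tf$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|\F|=q$. The homogeneous polynomial $H^{q-1}-\Phi_f$ vanishes on $\calM_f$, so the rule $x_b^q\to x_b$ reduces it to $0$. This rule lowers the degree of the monomials in $I_f$ and does not affect the others. Hence no other monomial occurs, which is (a). If $H$ has degree at most $1$ in each variable, no monomial of $I_f$ occurs either. Then $(H/\tf)^{q-1}=1$, and $H/\tf\in\F^*$.

Let $\F$ be infinite. An irreducible factor of $\tf$ reads $P=x_bA+B$, where $A\ne0$ and $A,B$ do not involve $x_b$. Write $A^mH=PQ+R$ with $R$ free of $x_b$. Wherever $A\ne0$ we can solve $P=0$ for $x_b$, and then $H=0$ and $R=0$. Thus $AR=0$, so $R=0$ and $P$ divides $H$. As $\tf$ is squarefree, it divides $H$, and the degrees are equal.
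\end{proof}

\subsection{Variables that divide the functional}

Let $A_f$ be the set of spots common to all the elements of $S_f$. Then $\tf=\widetilde{f_1}\prod_{a\in A_f}x_a$, where $\widetilde{f_1}$ is a Schur functional in the remaining rows and columns (a constant if none remain), and no variable divides $\widetilde{f_1}$. We have $\Omega_f=(\F^*)^{A_f}\times\Omega_{f_1}$.

\begin{lemma}\label{factor}
If $|\F|>2$, every cone isomorphism $U:\calM_f\to\calM_g$ is the direct sum of a monomial map $\F^{A_f}\to\F^{A_g}$ and of a cone isomorphism $\calM_{f_1}\to\calM_{g_1}$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a linear form with no zero in $\Omega_f$. If $b\in\Gamma_f$ lies outside some $\sigma\in S_f$, then $P_\sigma+\F E_b\subset\Omega_f$, so $\varphi$ does not involve $x_b$. As $|\F|>2$, a form that involves at least two variables has a zero all of whose coordinates are nonzero. Hence the forms with no zero in $\Omega_f$ are exactly the nonzero multiples of the $x_a$ with $a\in A_f$.

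It follows that $U(X,Y)=(\Pi X,\,LX+U_1Y)$, with $\Pi$ monomial and $U_1$ bijective. For all $X\in(\F^*)^{A_f}$ we have $LX+U_1(\Omega_{f_1})=\Omega_{g_1}$. By Lemma \ref{period}, $L$ vanishes on the differences of such vectors $X$. These differences span $\F^{A_f}$, so $L=0$.
\end{proof}

\section{The structure of cone isomorphisms}\label{proofsection}

We shall prove that every cone isomorphism reads $\Pi\circ W$, with $\Pi$ monomial and $W$ as in Theorem \ref{main}. The row and column operations of $f_1$ extend to operations of $f$. By Lemma \ref{factor}, we may therefore assume in this section that
\begin{equation}\label{nofactor}
\text{if $2<|\F|<\infty$, then no variable divides $\tf$ or $\tg$.}
\end{equation}

\subsection{The derivations attached to a functional}

Write $\partial_b:=\partial/\partial x_b$. Let $\g_f$ be the space of derivations $D=\sum_{b,d\in\Gamma_f}\lambda_{d,b}\,x_d\partial_b$ such that $D\Phi_f\in\F\Phi_f+I_f$. Every derivation maps $I_f$ into itself, so this means that $D$ leaves $\F\Phi_f+I_f$ stable. For $A\subset\Gamma_f$, put
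$$\g_f^A:=\{D\in\g_f:\ Dx_a\in\F x_a\text{ for all }a\in A\}.$$
This space contains the derivations $\rho_i:=\sum_jx_{i,j}\partial_{i,j}$ and $\kappa_j:=\sum_ix_{i,j}\partial_{i,j}$, where the sums are restricted to $\Gamma_f$.

Let $U$ be a cone isomorphism, and let $u$ be the substitution $H\mapsto H\circ U$. By Lemma \ref{zeros}, $u$ maps $\F\Phi_g+I_g$ onto $\F\Phi_f+I_f$. Hence, if $u$ carries the spaces $\F x_c$ with $c\in B$ onto the spaces $\F x_a$ with $a\in A$, then
\begin{equation}\label{conj}
u\,\g_g^B\,u^{-1}=\g_f^A .
\end{equation}

Give $x_{i,j}$ the degree $(e_i,e_j)\in\Z^n\times\Z^n$, where $(e_i)$ is the standard basis. The polynomial $\Phi_f$, the variables and the ideal $I_f$ are homogeneous. Hence $\g_f^A$ is spanned by homogeneous derivations.

\begin{lemma}\label{roots}
Let $D\in\g_f$ be nonzero and homogeneous of nonzero degree. One of the following holds:
\begin{enumerate}[(a)]
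\item $D=\sum_iz_i\,x_{i,l}\partial_{i,j}$ with $Z$ being $(j,l)$-admissible. For all $t\in\F$, the substitution $x_b\mapsto x_b+tDx_b$ is then a column operation.
\item The same holds with rows instead of columns.
\item $\F=\F_2$ and $D=x_d\partial_b$, where $b$ forces $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Comparing degrees gives $D\Phi_f\in I_f$. This reads $D\tf=0$ if $\F$ is infinite, and $\tf^{\,q-2}D\tf\in I_f$ if $|\F|=q$.

Suppose that $D$ has degree $(0,e_l-e_j)$, so that $D=\sum_iz_ix_{i,l}\partial_{i,j}$. Since $\partial_{i,j}\tf$ involves no variable of row $i$, the polynomial $D\tf$ has degree at most $1$ in each variable. If $|\F|=q$, then $\tf^{\,q-2}D\tf$ has degree less than $q$ in each variable, and so it is zero. In all cases $D\tf=0$, which is \eqref{adm}. The degree $(e_k-e_i,0)$ is treated likewise.

Otherwise $D$ is a multiple of $x_d\partial_b$, with $b$ and $d$ not collinear. As $\partial_b\tf\ne0$, the field is finite. The polynomial $\tf^{\,q-2}\partial_b\tf$ has degree less than $q$ in each variable, and its product with $x_d$ lies in $I_f$. Hence $x_d^{q-1}$ divides it. If $q>2$, this implies that $x_d$ divides $\tf$, contrary to \eqref{nofactor}. So $q=2$ and $x_d$ divides $\partial_b\tf$, which means that $b$ forces $d$.
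\end{proof}

\subsection{The elimination lemma}

For a linear form $\varphi=\sum_b\varphi_bx_b$, we write $\g_f^A\varphi$ for the space of all forms $D\varphi$ with $D\in\g_f^A$.

\begin{lemma}\label{elim}
Let $A\subset\Gamma_f$, and let $\varphi$ be a linear form with $\varphi_b\ne0$. Then
$$\dim\g_f^A\varphi\ \ge\ \dim\g_f^Ax_b .$$
If equality holds, there is a composite $W$ of row and column operations such that $x_a\circ W=x_a$ for all $a\in A$ and
$$\varphi\circ W=\varphi_bx_b+\sum_{d\in N}x_d ,$$
where $N$ is a set of spots forced by $b$, and $N$ is empty if $|\F|>2$.
\end{lemma}

\begin{proof}
Write $b=(i,j)$, and call the union of row $i$ and column $j$ the \emph{cross}. The space $\g_f^Ax_b$ is graded, and distinct variables have distinct degrees. So it has a basis made of $x_b$ and of some other variables $x_d$, and for each of these there is a homogeneous $D_d\in\g_f^A$ with $D_dx_b=x_d$. Let $N_1$ be the set of those spots $d$ that lie on the cross, and $N_2$ the set of the others. By Lemma \ref{roots}, $N_2$ is empty if $|\F|>2$, and for $d\in N_2$ we know that $D_d=x_d\partial_b$ and that $b$ forces $d$.

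\medskip\noindent\textbf{Step 1: Clearing the coefficients on $N_1$.}
Let $d\in N_1$, say $d=(i,l)$; the case $d=(k,j)$ is symmetric. The form $D_d\varphi$ only involves variables of column $l$, and that column meets the cross only at $d$. Thus
\begin{equation}\label{cross}
\text{on the cross, $D_d\varphi$ has coefficient $\varphi_b$ at $d$ and $0$ elsewhere.}
\end{equation}
So a suitable operation $\varphi\mapsto\varphi+tD_d\varphi$ kills the coefficient at $d$ and changes no other coefficient on the cross. It fixes $x_a$ for $a\in A$, because $D_dx_a\in\F x_a$ and $D_d$ has nonzero degree. By \eqref{conj}, it does not change $\dim\g_f^A\varphi$. After these operations we may assume that $\varphi_d=0$ for all $d\in N_1$.

\medskip\noindent\textbf{Step 2: Counting dimensions.}
The space $\g_f^A\varphi$ contains $\varphi=\sum_k\rho_k\varphi$. It also contains $x_d=\varphi_b^{-1}D_d\varphi$ for $d\in N_2$. Hence it contains
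$$\psi:=\varphi-\sum_{d\in N_2}\varphi_dx_d ,$$
as well as $\rho_i\psi=\rho_i\varphi$ and $\kappa_j\psi=\kappa_j\varphi$.

Consider the coordinate projection of $\g_f^A\varphi$ into $\g_f^Ax_b$. It sends $\psi$ to $\varphi_bx_b$, and it fixes $x_d$ for $d\in N_2$. For $d\in N_1$, by \eqref{cross}, it sends $D_d\varphi$ to $\varphi_bx_d$ plus a combination of variables indexed by $N_2$. So it is onto, which proves the inequality.

Its kernel contains $\psi-\rho_i\psi$ and $\psi-\kappa_j\psi$. In case of equality both forms are zero. Then $\psi$ is supported both on row $i$ and on column $j$, that is, $\psi=\varphi_bx_b$.
\end{proof}

\subsection{A parity lemma over $\F_2$}

\begin{lemma}\label{parity}
Let $\F=\F_2$, and let $U$ be a cone isomorphism. Assume that $x_c\circ U=x_b+\sum_{d\in N}x_d$, where $N$ is a set of spots forced by $b$. Then $|N|$ is even.
\end{lemma}

\begin{proof}
We first show that $x_b$ equals $1$ on more than half of $\Omega_f$. Fix all the columns except that of $b$, so that $\tf$ becomes a linear form in this column. If the form is $x_b$, then $x_b=1$ at all the corresponding points of $\Omega_f$. Otherwise $x_b=1$ at exactly half of them. The first case does occur: take the columns of $P_\sigma$, with $b\in\sigma\in S_f$.

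The same fact for $g$ shows that $x_c\circ U$ equals $1$ on more than half of $\Omega_f$. Let $s$ be the affine bijection of $\calM_f$ that adds $\sum_{d\in N}(m_d+1)$ to $m_b$. It preserves $\tf$, since $\partial_b\tf$ vanishes unless $m_d=1$ for all $d\in N$. Hence $x_c\circ U\circ s=x_b+|N|$ also equals $1$ on more than half of $\Omega_f$. So $|N|$ is even.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are clear. For (i)$\Rightarrow$(iii), Section \ref{prelim} leaves us with a cone isomorphism $U$, for which we may assume \eqref{nofactor}.

Let $B$ be the set of all $c\in\Gamma_g$ for which $x_c\circ U$ is a multiple of a variable, and let $A\subset\Gamma_f$ index those variables. Row operations, column operations and shears form a set that is closed under inversion. Composing $U$ on the right with some of them, we may assume that no further such composition enlarges $B$. We must show that $B=\Gamma_g$.

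The matrix of $U$ is invertible, so there is a bijection $\pi:\Gamma_g\to\Gamma_f$ such that $x_c\circ U$ involves $x_{\pi(c)}$ for every $c$. Necessarily $\pi(B)=A$. By \eqref{conj} and Lemma \ref{elim},
\begin{equation}\label{ineq}
\dim\g_g^Bx_c=\dim\g_f^A(x_c\circ U)\ \ge\ \dim\g_f^Ax_{\pi(c)}\qquad(c\in\Gamma_g).
\end{equation}
Summing gives $\sum_c\dim\g_g^Bx_c\ge\sum_b\dim\g_f^Ax_b$. The same argument for $U^{-1}$ gives the reverse inequality. Hence \eqref{ineq} is an equality for every $c$.

Suppose that some $c$ lies outside $B$, and put $b:=\pi(c)\notin A$. By Lemma \ref{elim}, after composing $U$ with operations that fix $x_a$ for all $a\in A$, we have $x_c\circ U=\lambda x_b+\sum_{d\in N}x_d$ with $\lambda\neq 0$. If $|\F|>2$, then $N$ is empty. If $\F=\F_2$, then $|N|$ is even by Lemma \ref{parity}, and shears at $b$ remove the elements of $N$ two at a time while fixing $x_a$ for $a\in A$. In both cases $B$ has been enlarged, a contradiction.

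Thus the original cone isomorphism is $\Pi\circ W$, with $\Pi$ monomial. The polynomial $\tg\circ\Pi$ has the same zeros as $\tf$, and it has degree at most $1$ in each variable. By Lemma \ref{zeros}, it equals $\alpha\tf$ for some $\alpha\in\F^*$. This proves (iii).

Finally, a row operation and a column operation act on linear forms as $\id+D$ and $\id+D'$, for derivations $D,D'$ that annihilate $\tf$ and have degrees $(e_k-e_i,0)$ and $(0,e_l-e_j)$. The bracket $[D,D']$ annihilates $\tf$. In view of its degree, it is zero or a multiple of $x_{k,l}\partial_{i,j}$ with $(i,j)\in\Gamma_f$. As $\partial_{i,j}\tf\ne0$ in the latter case, the bracket is zero, and the two operations commute. \qed

\section{Doubly transitive supports, and examples}\label{consequences}

\subsection{Proof of Corollary \ref{twotrans}}

Here $\Gamma_f$ contains every spot, so Theorem \ref{main} shows that $U=\Pi\circ W$ is a bijective $(\alpha f,g)$-transformation. Given non-collinear spots $b$ and $d$, since $n\ge3$ there is a spot $d'\ne d$ in the row of $d$ that is not collinear with $b$. An element of $S_f$ through $b$ and $d'$ avoids $d$. So no spot forces another, and there is no shear.

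The permutation $\pi$ of the spots that underlies $\Pi$ carries $S_f$ onto $S_g$. Hence it maps non-collinear pairs to non-collinear pairs, and by counting it maps collinear pairs to collinear pairs. So it permutes the lines, either preserving or exchanging rows and columns. Thus $\Pi(M)$ is $K\star(P_\sigma MP_\tau)$ or $K\star(P_\sigma M^TP_\tau)$, and $g$ is PH-equivalent to $f$ or to $f^T$.

To describe $W$, we normalize as in \cite[Section 2.2]{dSP}. Let $\calZ_{j,l}$ be the space of $(j,l)$-admissible vectors. In \eqref{adm} we may take $\sigma\in S_f$ with any two distinct values at $j$ and $l$. So a nonzero $Z\in\calZ_{j,l}$ has no zero entry, $\dim\calZ_{j,l}\le1$, and $Z^{[-1]}\in\calZ_{l,j}$. Taking brackets of derivations gives $\calZ_{j,l}\star\calZ_{l,m}\subset\calZ_{j,m}$ for distinct $j,l,m$.

The columns therefore fall into classes, and there is $L'\in\Mat_n(\F^*)$ such that $C_j(L')^{[-1]}\star C_l(L')$ spans $\calZ_{j,l}$ whenever that space is nonzero. In terms of the matrix $L'\star M$, the column operations are the ordinary ones $C_j\leftarrow C_j+tC_l$ within each class. The row operations commute with them, so their vectors are constant on each class of columns. Hence the matrix $L''$ that normalizes the row operations in the same way has equal columns within each class.

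In terms of $L\star M$, where $L:=L''\star L'$, all the operations are ordinary ones. Thus $W(M)=L^{[-1]}\star(P(L\star M)Q)$ for some invertible $P$ and $Q$, and the stated form of $U$ follows. \qed

\subsection{Examples}\label{examples}

\begin{ex}
Split $M\in\Mat_4(\F)$ into $2\times2$ blocks $M_{1,1},\dots,M_{2,2}$, and let $\tf(M)=\det M_{1,1}\det M_{2,2}+\det M_{1,2}\det M_{2,1}$. An elementary transvection applied to one block is a row or column operation that affects only half of a line. Transposing one block is a monomial preserver that does not permute the lines.
\end{ex}

\begin{ex}\label{latin}
Let $n=4$. Let $f$ and $g$ be the indicator functions of the subgroup generated by a $4$-cycle and of the normal Klein subgroup. Each functional is a sum of four products of four variables, with sixteen distinct variables in all. So a monomial $(f,g)$-transformation exists. Yet $g$ is PH-equivalent neither to $f$ nor to $f^T=f$, since PH-equivalence preserves the orders of the quotients $\sigma^{-1}\sigma'$ of elements of the support.
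\end{ex}

\begin{ex}
Over $\F_2$, the functional $m_{1,1}m_{2,2}m_{3,3}$ has no nontrivial row or column operation. It has a shear, which is not monomial.
\end{ex}

\begin{ex}
Let $\F$ have characteristic other than $2$, and let $g$ be as in Example \ref{latin}. Let $\tf(M)=m_{4,4}\per(M')$, where $M'$ is the upper-left $3\times3$ block. By Glynn's formula \cite{Glynn},
$$\per(M')=\frac14\sum_{\varepsilon,\eta\in\{\pm1\}}\varepsilon\eta\prod_{j=1}^3(m_{1,j}+\varepsilon m_{2,j}+\eta m_{3,j}).$$
So $\tf$ is a sum of four products of four linear forms, and an $(f,g)$-transformation exists. But $\tf$ has six monomials and $\tg$ has four. Hence $\tf$ cannot be obtained from $\tg$ by renaming and rescaling variables, even if some may be set to zero. The assumption of Theorem \ref{main} is therefore needed.
\end{ex}

\section{The case of central maps}\label{centralsection}

In this section $n\ge5$, $f$ is central, $S:=S_f$ and $\Gamma:=\Gamma_f$. Conjugation by $\gamma\in\Sn$ acts on spots by $(i,j)\mapsto(\gamma(i),\gamma(j))$, and it leaves $S$ invariant. Also $f^T=f$. So $M\mapsto P_\gamma MP_\gamma^{-1}$ and $M\mapsto M^T$ are preservers. All the maps listed in Theorem \ref{central} are plainly preservers, and only the converse needs proof.

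The set $\Gamma$ contains all or none of the diagonal spots, and likewise for the off-diagonal spots. If $f$ is not split and $\Gamma$ contains the diagonal, then $S$ contains a conjugacy class whose elements have $m$ fixed points, with $0<m<n$. We shall use this through the following remark, in which the $d_i$ lie in an abelian group:
\begin{equation}\label{diag}
\text{if $\textstyle\sum_{\sigma(i)=i}d_i$ is constant on that class, then $d_1=\dots=d_n$.}
\end{equation}

\subsection{Operations and shears}

\begin{lemma}\label{noop}
If $f$ has a nontrivial row or column operation, then $f(\sigma)=\alpha\beta^{\nfix(\sigma)}\sgn(\sigma)$ for some $\alpha,\beta\in\F^*$.
\end{lemma}

\begin{proof}
By symmetry, the space $\calZ$ of $(1,2)$-admissible vectors is nonzero. It is stable under the permutations of the indices $3,\dots,n$. Put $\tau:=\tau_{1,2}$, and call an index $i$ \emph{active} if $z_i\ne0$ for some $Z\in\calZ$. An active index equals $\sigma(1)$ for some $\sigma\in S$. By \eqref{adm}, if $\sigma\in S$ and $\sigma(1)$ is active, then $\sigma(2)$ is active and $\sigma\tau\in S$.

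Suppose that $3$ is not active. Then the active indices are $1$ and $2$, and $S$ contains $\sigma$ and $\sigma\tau$ for some $\sigma$ that fixes $1$ and $2$. So $S$ contains a permutation other than $\id$ that has a fixed point. One of its conjugates fixes $1$ and sends $2$ to $3$, which makes $3$ active after all.

Take $\sigma\in S$ with a cycle of the largest possible length; this length is at least $2$. If it is less than $n$, conjugate so that the cycle sends $1$ to $3$ and avoids $2$. Then $\sigma\tau\in S$ has a longer cycle, which is absurd. So $S$ contains the $n$-cycles.

An $n$-cycle with $1\mapsto3$ and $2\mapsto4$ yields $c\in\F^*$ such that $z_4=cz_3$ on $\calZ$. By symmetry $z_l=cz_k$ for all distinct $k,l\ge3$, whence $c^2=c$ and $c=1$. Choose $Z\in\calZ$ with $z_3=\dots=z_n=1$. Let $\sigma$ be an $n$-cycle with $2\mapsto1\mapsto3$. Applying \eqref{adm} to $\sigma$ and to $\tau\sigma$, and using centrality, we get
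$$f(\sigma)+z_1f(\sigma\tau)=0\qquad\text{and}\qquad f(\sigma\tau)+z_2f(\sigma)=0 .$$
Hence $z_1z_2=1$. With $\beta:=z_2$, condition \eqref{adm} becomes
$$\forall\sigma\in\Sn,\quad f(\sigma\tau)=-\beta^{\nfix(\sigma\tau)-\nfix(\sigma)}f(\sigma).$$
The central map $\beta^{-\nfix}\sgn\cdot f$ is thus invariant under right multiplication by $\tau$, hence by every transposition. So it is constant.
\end{proof}

\begin{lemma}\label{force}
Assume that $b$ forces $d$.
\begin{enumerate}[(a)]
\item If $b$ is diagonal, then $d$ is diagonal and $f$ is split.
\item If $b=(i,j)$ with $i\ne j$, then $d=(j,i)$ or $d$ is diagonal, and $f$ is involutive.
\end{enumerate}
\end{lemma}

\begin{proof}
The spots forced by $b$ are pairwise non-collinear, and they are permuted by the conjugations that fix $b$. Let $d$ be off-diagonal. If one of its coordinates were not a coordinate of $b$, we could exchange it with an index that occurs in neither spot, since $n\ge5$. This would give two collinear forced spots. Hence $b=(i,j)$ and $d=(j,i)$, and by conjugation no element of $S$ has a cycle of length at least $3$.

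Let $d$ be diagonal. Then $b$ forces every diagonal spot that is not collinear with it. If $b$ is diagonal, $\id$ is therefore the only element of $S$ with a fixed point. Otherwise, all the elements of $S$ other than $\id$ are transpositions.
\end{proof}

Exclude from now on the maps of Lemma \ref{noop}, which are of parity type with $\alpha'=-\alpha$. By Theorem \ref{main}, every preserver is then a composite of a monomial preserver and of shears, and shears exist only if $\F=\F_2$ and $f$ is split or involutive. It remains to find the monomial preservers.

\subsection{Weights with a constant sum}

\begin{lemma}\label{weights}
Assume that $f$ is not split. Let $(w_b)_{b\in\Gamma}$ be a family in an abelian group $G$ such that $\sum_{b\in\sigma}w_b$ is the same for all $\sigma\in S$.
\begin{enumerate}[(a)]
\item Let $f$ be non-involutive, and assume that $f$ is not exceptional or that $G=\Z$. Then $w_{i,j}=u_i+v_j+\delta_{i,j}t$ on $\Gamma$, for some $u_i,v_j,t\in G$. If $S$ is a union of cosets of $\An$, then $t=0$.
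\item Let $f$ be involutive. Then there are $u_i,s,t\in G$ such that $w_{i,j}+w_{j,i}=u_i+u_j+s$ for $i\ne j$, and $w_{i,i}=u_i+t$ if $(i,i)\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For distinct indices $p,q,r,s$, put
$$\Delta:=w_{p,r}-w_{q,r}-w_{p,s}+w_{q,s}\qquad\text{and}\qquad\Delta':=w_{r,p}-w_{r,q}-w_{s,p}+w_{s,q}.$$
Given $\sigma\in S$, form the alternating sum of the total weights of its conjugates by $\id$, $\tau_{p,q}$, $\tau_{r,s}$ and $\tau_{p,q}\tau_{r,s}$. This sum is zero. Only the spots of $\sigma$ with one coordinate in $\{p,q\}$ and the other in $\{r,s\}$ contribute to it. Each of $(p,r)$ and $(q,s)$ contributes $\Delta$, and each of $(r,p)$ and $(s,q)$ contributes $\Delta'$. Since $S$ is invariant under conjugation, a relation found in this way holds for all quadruples. Call two indices \emph{adjacent} if $\sigma$ maps one of them to the other.

(a) Take $\sigma\in S$ with a cycle of length at least $3$. Take $r$ in that cycle, and set $p:=\sigma(r)$. If the length is at least $4$, take $q:=\sigma(p)$ and $s\notin\{r,p,q,\sigma(q)\}$. If the length is $3$, take non-adjacent $q,s$ outside the cycle; this is possible unless $\sigma$ has cycle type $(3,2)$ or $(3,3)$. In both cases only $(p,r)$ contributes, so $\Delta=0$.

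For type $(3,3)$, taking $q=\sigma(s)$ in the other cycle gives $2\Delta=0$. For type $(3,2)$ it gives $2\Delta+\Delta'=0$, hence also $\Delta+2\Delta'=0$ and $3\Delta=0$. So $\Delta=0$ in these cases too if $G=\Z$.

Now $d_{p,q}:=w_{p,r}-w_{q,r}$ does not depend on $r\notin\{p,q\}$, and $d_{p,q}+d_{q,q'}=d_{p,q'}$. So $d_{p,q}=u_p-u_q$ for some family $(u_i)$, and $v_r:=w_{p,r}-u_p$ does not depend on $p\ne r$. This settles the off-diagonal spots, and \eqref{diag} settles the diagonal ones. Finally, each coset of $\An$ contains permutations with $n-4$ fixed points, and also permutations with $n-3$ or $n-5$ fixed points. This gives $t=0$ in the last assertion.

(b) Take $\sigma\in S$ that exchanges $p$ and $r$, and non-adjacent $q,s$ among the other indices. Then $\Delta+\Delta'=0$. By the previous paragraph, $w_{i,j}+w_{j,i}=u_i+v_j$ for $i\ne j$. By symmetry, $v_i-u_i$ is constant. We conclude by applying \eqref{diag} to $w_{i,i}-u_i$.
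\end{proof}

With $G=\F^*$, this lemma gives the descriptions of the multipliers in Theorem \ref{central}.

\begin{Rem}
Both exceptions occur. If $S$ is the class $(3,3)$, put $k_{i,j}=-1$ when $\{i,j\}$ is an edge of a fixed quadrilateral, and $k_{i,j}=1$ otherwise. If $S$ is the class $(3,2)$ and $\omega^3=1$, put $k_{i,j}=\omega$ when $i-j\equiv\pm1\pmod5$, and $k_{i,j}=\omega^{-1}$ otherwise. These are multipliers. They are not of the form $x_iy_j$ on $\Gamma$, provided that $-1\ne1$ and $\omega\ne1$ respectively.
\end{Rem}

\subsection{Maps that are neither split nor involutive}

In this subsection $f$ is neither split nor involutive.

\begin{lemma}\label{lines}
Every monomial preserver has the form $M\mapsto K\star(P_\sigma MP_\tau)$ or $M\mapsto K\star(P_\sigma M^TP_\tau)$, with $K\in\Mat_n(\F^*)$.
\end{lemma}

\begin{proof}
Call $T\subset\Gamma$ a \emph{transversal} if it meets each element of $S$ exactly once. The lines, intersected with $\Gamma$, are transversals. We claim that the only other possible transversal is the diagonal. Let $w$ be the indicator function of a transversal $T$, to which Lemma \ref{weights} applies with $G=\Z$.

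If $T$ lies in the diagonal, it equals the diagonal by \eqref{diag}. Otherwise, let $(i,j)\in T$ with $i\ne j$. Some element of $S$ has a cycle of length at least $3$, so $w_{j,k}=w_{k,i}=0$ for all $k\notin\{i,j\}$. For distinct $k,l\notin\{i,j\}$ we get $w_{j,i}+w_{k,l}=w_{j,l}+w_{k,i}=0$. Hence
$$w_{j,i}=w_{k,l}=0\qquad\text{and}\qquad w_{i,l}+w_{k,j}=w_{i,j}+w_{k,l}=1 .$$
As $n-2\ge3$, the value $w_{i,l}$ does not depend on $l$. So, off the diagonal, $T$ coincides with row $i$ or with column $j$. The difference of the two indicator functions has sum $0$ on every element of $S$. By \eqref{diag} it is constant on the diagonal spots of $\Gamma$, and hence it is zero. This proves the claim.

The permutation $\pi$ of $\Gamma$ that underlies a monomial preserver permutes $S$, and so it permutes the transversals. If the diagonal is a transversal, it is the only one that meets all the others. Thus $\pi$ permutes the lines. Their intersection graph is connected and bipartite, so $\pi$ preserves or exchanges rows and columns.
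\end{proof}

Let $G_f$ be the set of all $\gamma\in\Sn$ for which some map $M\mapsto K\star(MP_\gamma)$ is a preserver. In Lemma \ref{lines} we have $\sigma\tau\in G_f$. Maps of this form are stable under composition, and under conjugation by $M\mapsto P_\sigma MP_\sigma^{-1}$. So $G_f$ is a normal subgroup of $\Sn$, as in \cite{Coelho} and \cite[Section 6.2]{dSP}. For maps that vanish nowhere, the next lemma is in \cite[Section 6]{dSP}.

\begin{lemma}\label{coherent}
If $G_f\ne\{\id\}$, then $f$ is of parity type.
\end{lemma}

\begin{proof}
Since $n\ge5$, we have $\An\subset G_f$, and so $S$ is a union of cosets of $\An$. Let $\tau:=(1\,2\,3)$, and put $\psi(\sigma):=f(\sigma\tau)/f(\sigma)$ for $\sigma\in S$. We write the group $\F^*$ additively until the last step.

\medskip\noindent\textbf{Step 1: The shape of $\psi$.}
As $\tau\in G_f$, we have $\psi(\sigma)=c+\sum_{b\in\sigma}w_b$ for some constant $c$ and some family $w$. By Lemma \ref{weights}, the families that occur in such a formula form one class modulo the families $(u_i+v_j)$. This class is invariant under conjugation by any permutation that commutes with $\tau$, because $\psi$ is.

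Exactly one member of the class vanishes on the first row and the first column. It is therefore invariant under the permutations of $\lcro4,n\rcro$. Subtracting a suitable $(u_i+v_j)$, we obtain a member such that $w_{i,p}=w_{p,i}=w_{p,q}=0$ for $i\le3$ and distinct $p,q\ge4$, and such that $w_{p,p}$ does not depend on $p\ge4$. Only one member has these zeros, so it is also invariant under $\tau$. Hence
$$\psi=\theta+n_0x+n_1y+n_2z$$
for some group elements $x,y,z$, where $n_k(\sigma):=|\{i\le3:\sigma(i)=\tau^k(i)\}|$, and where $\theta(\sigma)$ depends only on the number of fixed points of $\sigma$ in $\lcro4,n\rcro$.

\medskip\noindent\textbf{Step 2: Two relations.}
We have $\theta(\sigma\tau)=\theta(\sigma)$ and $n_k(\sigma\tau)=n_{k-1}(\sigma)$, with indices modulo $3$. Since $\psi(\sigma)+\psi(\sigma\tau)+\psi(\sigma\tau^2)=0$, it follows that
$$3\theta+(n_0+n_1+n_2)(x+y+z)=0 .$$
Next, let $\sigma':=\tau_{1,2}\,\sigma\tau\,\tau_{1,2}$. Then $\sigma'\tau=\tau_{1,2}\,\sigma\,\tau_{1,2}$, so $\psi(\sigma')=-\psi(\sigma)$. Passing from $\sigma$ to $\sigma'$ exchanges $n_0$ and $n_2$ and preserves $n_1$ and $\theta$. Thus
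$$2\theta+(n_0+n_2)(x+z)+2n_1y=0 .$$
Subtracting gives $\theta+(n_0+n_2)y+n_1(x+z-y)=0$.

\medskip\noindent\textbf{Step 3: Conclusion.}
Each coset of $\An$ contains some $\sigma$ with $\sigma(1)=2$ and $\sigma(2),\sigma(3)\ge4$. Evaluating the last relation at such a $\sigma\in S$ and at $\sigma\tau$ gives $x+z=2y$. Hence $\theta=-(n_0+n_1+n_2)y$ and $\psi=(n_2-n_0)\beta$, where $\beta:=z-y$. Now $n_2(\sigma)-n_0(\sigma)=\nfix(\sigma\tau)-\nfix(\sigma)$. In multiplicative notation, the central map $\beta^{-\nfix}f$ is therefore invariant under right multiplication by $\tau$, hence by every $3$-cycle. So it is constant on each coset of $\An$.
\end{proof}

\subsection{Proof of Theorem \ref{central}}

\noindent\textbf{Case (b).} This follows from Lemmas \ref{lines}, \ref{coherent} and \ref{weights}.

\medskip\noindent\textbf{Case (a).} The map $f$ is not one of those in Lemma \ref{noop}: comparing a $3$-cycle with a double transposition would force the parameter $\beta$ of that lemma to be $1$. So Lemma \ref{lines} applies to all preservers.

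Suppose that $M\mapsto K\star(MP_\gamma)$ is a preserver with $\gamma$ odd. Then $\alpha\alpha'\ne0$, and $K^\rho$ equals $\alpha'/\alpha$ on $\An$ and $\alpha/\alpha'$ elsewhere. By Lemma \ref{weights}, applied to the indicator function of $\An$, the matrix $K$ has rank $1$. So $K^\rho$ is constant on $\Sn$, whence $\alpha'^2=\alpha^2$ and $\alpha'=\alpha$.

Thus, in Lemma \ref{lines}, $\sigma\tau$ is even or $f$ is constant. In either case $M\mapsto P_\sigma MP_\tau$ is itself a preserver. So $K$ is a multiplier, and Lemma \ref{weights} gives its form.

\medskip\noindent\textbf{Case (c).} Let $\pi$ underlie a monomial preserver. By Lemma \ref{force}, the pairs of spots that force each other are exactly the pairs $\{(i,j),(j,i)\}$ with $i\ne j$. We view them as the edges of the complete graph on $\lcro1,n\rcro$, and $\pi$ permutes them.

If $\Gamma$ contains the diagonal, then $(i,i)$ and an edge lie in a common element of $S$ if and only if $i$ is not on the edge. Otherwise $S$ is the class of involutions without fixed points, and two distinct edges lie in a common element of $S$ if and only if they are disjoint. In that case $\pi$ permutes the stars, which are the only maximal families of at least four pairwise meeting edges.

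In both cases $\pi$ acts on the edges and on the diagonal through one permutation of $\lcro1,n\rcro$. After composing with a conjugation and with exchanges, we are left with $M\mapsto K\star M$ for a multiplier $K$. Lemma \ref{weights} gives the form of $K$.

\medskip\noindent\textbf{Case (d).} A diagonal spot forces $n-1$ spots. An off-diagonal spot forces no diagonal spot, since $f$ is split, so by Lemma \ref{force} it forces at most one spot. Hence a monomial preserver leaves the diagonal stable, and it preserves $\prod_im_{i,i}$ and $\widetilde{f_0}$ separately. \qed

\section{Application to immanants}\label{immsection}

We now prove Corollary \ref{imm}. Write $\chi_1$ for the degree of $\chi$, and $\chi_2,\chi_{22},\chi_{32},\dots$ for its values on the permutations whose nontrivial cycles have the indicated lengths. Let $C_k$ be the class of $k$-cycles. Classically,
$$\sum_{\gamma\in C_k}\chi(\sigma\gamma)=\omega_k\,\chi(\sigma),\qquad\text{where }\ \omega_k:=|C_k|\,\chi_k/\chi_1\in\Z .$$
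Sorting the products $\sigma\gamma$ by cycle type gives
\begin{align}
\omega_2\chi_2&=\chi_1+2(n-2)\chi_3+\tbinom{n-2}{2}\chi_{22},\label{i1}\\
\omega_2\chi_4&=4\chi_3+2\chi_{22}+4(n-4)\chi_5+\tbinom{n-4}{2}\chi_{42},\label{i2}\\
\omega_2\chi_{32}&=\chi_3+3\chi_{22}+6\chi_5+(n-5)(3\chi_{42}+2\chi_{33})+\tbinom{n-5}{2}\chi_{322},\label{i3}\\
\omega_3\chi_{22}&=8\chi_3+4(n-4)(\chi_{22}+2\chi_5)+8\tbinom{n-4}{2}\chi_{42}+2\tbinom{n-4}{3}\chi_{322},\label{i4}\\
\omega_3\chi_3&=\chi_1+(3n-8)\chi_3+3(n-3)\chi_{22}+6\tbinom{n-3}{2}\chi_5+2\tbinom{n-3}{3}\chi_{33}.\label{i5}
\end{align}
A cycle type that does not exist in $\Sn$ has coefficient $0$ here.

\medskip\noindent\textbf{Step 1: Case (b) of Theorem \ref{central} applies.}
The largest hook of the partition of $\chi$ is unique, and it has length $h\ge4$. By the Murnaghan--Nakayama rule, $\chi_h\ne0$. So $\chi$ is neither involutive nor exceptional, and $\Gamma_\chi$ contains all spots. By \eqref{i1}, one of $\chi_2,\chi_3,\chi_{22}$ is nonzero, so $\chi$ is not split.

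Suppose that $\chi$ is of parity type. By Burnside's theorem, an irreducible character of degree greater than $1$ has a zero. Hence $\alpha'=0$ and $\chi_2=0$. Then \eqref{i1} says that the rational number $\beta=\chi_3/\chi_{22}$ satisfies $\beta^4+2k\beta+\binom k2=0$, where $k:=n-2$. So $\beta=-m$ for a positive integer $m$, and $k^2-(4m+1)k+2m^4=0$. The discriminant of this equation in $k$ is $17$ if $m=1$, and it is negative if $m\ge2$. This is a contradiction.

\medskip\noindent\textbf{Step 2: The parameter $t$ equals $1$.}
Since $\id\in S_\chi$, we have $t^{\,n-\nfix(\rho)}=1$ for all $\rho\in S_\chi$. It suffices to show that no prime $p$ divides all these exponents. By \eqref{i1}, such a prime would be $2$ or $3$.

Let $p=3$. Then $\chi_2=\chi_{22}=\chi_4=\chi_5=\chi_{322}=0$. Relations \eqref{i2} and \eqref{i4} give
$$4\chi_3+\tbinom{n-4}{2}\chi_{42}=0=\chi_3+\tbinom{n-4}{2}\chi_{42}.$$
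So $\chi_3=0$, which contradicts \eqref{i1}.

Let $p=2$. Then $\chi_3=\chi_5=\chi_{32}=\chi_{322}=0$ and $\omega_3=0$. Relations \eqref{i4}, \eqref{i3} and \eqref{i5} successively give
$$\chi_{22}=-(n-5)\chi_{42},\qquad(n-5)\chi_{33}=0,\qquad\chi_1=-3(n-3)\chi_{22}.$$
Then \eqref{i1} yields $\omega_2^2=n(n-1)(8-n)/12$. For $n\ge5$ this is the square of an integer only if $n=8$. In that case $\chi_3=\chi_{33}=\chi_5=\chi_7=0$, so $\chi$ vanishes on the nontrivial elements of the Sylow subgroups of orders $9$, $5$ and $7$. Hence $315$ divides $\chi_1$, which is impossible because $315^2>8!$.

Thus every multiplier reads $(x_iy_j)$ with $\prod_ix_iy_i=1$, and Corollary \ref{imm} follows. \qed

\begin{thebibliography}{99}
\bibitem{Botta1} E. P. Botta, Linear transformations on matrices: the invariance of a class of general matrix functions, I and II, \emph{Canad. J. Math.} 19 (1967), 281--290, and 20 (1968), 739--748.
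\bibitem{Botta3} P. Botta, Linear transformations that preserve the permanent, \emph{Proc. Amer. Math. Soc.} 18 (1967), 566--569.
\bibitem{Coelho} M. P. Coelho, Linear preservers of immanants, \emph{Linear Algebra Appl.} 247 (1996), 265--271.
\bibitem{Dewan} A. Dewan, Testing equivalence to the Hamiltonian cycle polynomial, arXiv:2606.26653 (2026).
\bibitem{Dieudonne} J. Dieudonn\'e, Sur une g\'en\'eralisation du groupe orthogonal \`a quatre variables, \emph{Arch. Math.} 1 (1949), 282--287.
\bibitem{Duffner} M. A. Duffner, Linear transformations that preserve immanants, \emph{Linear Algebra Appl.} 197/198 (1994), 567--588.
\bibitem{Fedder} R. Fedder, $F$-purity and rational singularity, \emph{Trans. Amer. Math. Soc.} 278 (1983), 461--480.
\bibitem{Frobenius} G. Frobenius, \"Uber die Darstellung der endlichen Gruppen durch lineare Substitutionen, \emph{Sitzungsber. Preuss. Akad. Wiss. Berlin} (1897), 994--1015.
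\bibitem{Glynn} D. G. Glynn, The permanent of a square matrix, \emph{European J. Combin.} 31 (2010), 1887--1891.
\bibitem{Kayal} N. Kayal, Affine projections of polynomials, in \emph{Proc. 44th ACM Symposium on Theory of Computing} (2012), 643--662.
\bibitem{MM} M. Marcus and F. C. May, The permanent function, \emph{Canad. J. Math.} 14 (1962), 177--189.
\bibitem{dSP} C. de Seguins Pazzis, On the linear preservers of Schur matrix functionals, \emph{Linear Algebra Appl.} 567 (2019), 63--117; arXiv:1807.06264.
\bibitem{Yamamoto} R. Yamamoto, Stabilizer group of generalized determinant, arXiv:1701.07430 (2017).
\bibitem{Ye} K. Ye, The stabilizer of immanants, \emph{Linear Algebra Appl.} 435 (2011), 1085--1098; arXiv:1108.4383.
\end{thebibliography}

\end{document}
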